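\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\supp}{supp}

\title[No common non-dense orbits]
{Partially hyperbolic diffeomorphisms without common non-dense orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partially hyperbolic diffeomorphisms; Non-dense orbits; Schmidt games; Hausdorff dimension}

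\begin{document}

\begin{abstract}
Let $f$ be a $C^{1+\theta}$-partially hyperbolic diffeomorphism and let $E(f,y)$ be the set of points whose forward orbit closure misses $y$. W.~Wu proved that $E(f,y)$ has full Hausdorff dimension, and left open whether the same holds for finite intersections $\bigcap_i E(f_i,y)$. We show that such an intersection can be empty, in every finite class of smoothness. In fact, for each $r<\infty$ we construct finitely many $C^r$-partially hyperbolic diffeomorphisms of a closed $11$-manifold such that every point has a dense forward orbit under at least one of them. In the opposite direction, for $m$ partially hyperbolic diffeomorphisms of class $C^1$ with $\dim E^u\geq m$, the intersection is always dense and has Hausdorff codimension at most $m$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Common non-dense orbits and Schmidt games}
A system with some uniform hyperbolicity has a great many orbits which fail to be dense. Urba\'nski \cite{U} showed that they fill a set of full Hausdorff dimension for expanding maps and transitive Anosov diffeomorphisms of class $C^2$, and Wu \cite{Wu2} proved this for all $C^{1+\theta}$-partially hyperbolic diffeomorphisms. Full dimension gives no information about intersections, and a finer question is whether several maps must have non-dense orbits in common. In this paper we show that they need not: the sets of transitive points of finitely many partially hyperbolic diffeomorphisms can cover the manifold.

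Positive answers have come mostly from the games of Schmidt \cite{S}, whose winning sets have full dimension and are closed under finite intersections. The set of non-dense orbits is winning for toral endomorphisms (\cite{D}, \cite{BFK}, \cite{BFKRW}), for $C^2$-expanding circle maps (\cite{T1}, see also \cite{F}), for certain Anosov diffeomorphisms of $\T^2$ (\cite{T2}), and more generally for $C^2$-Anosov diffeomorphisms which are conformal on unstable manifolds (\cite{Wu3}). Under the same conformality assumption it is winning on each unstable manifold of a partially hyperbolic diffeomorphism (\cite{Wu1}). For recent results on interval maps and rational maps see \cite{Du} and \cite{J}. All these systems are algebraic or conformal in the expanding directions. Otherwise one loses control of the shape of iterated balls, an obstacle discussed in \cite{T2} and \cite{Wu2}. The modified Schmidt games of \cite{Wu2} get around it by using preimages of tiles instead of balls. The game then depends on the map, and the closing remark of \cite{Wu2} records as unknown whether finitely many partially hyperbolic diffeomorphisms have a full-dimensional set of orbits avoiding a given point.

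\subsection{Statement of results}
Let $M$ be a closed connected manifold. A diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if there is a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$, with $E^s$ and $E^u$ nonzero, such that in some Riemannian metric
\[
\|Dfv^s\|<\|Dfv^c\|<\|Dfv^u\|,\qquad \|Dfv^s\|<1<\|Dfv^u\|
\]
for all unit vectors $v^s,v^c,v^u$ of the three bundles at a common point. Put
\[
E(f,y):=\{z\in M: y\notin\overline{\{f^k(z):k\geq0\}}\},\qquad ND(f):=\bigcup_{y\in M}E(f,y).
\]
Thus $ND(f)$ consists of the points with non-dense forward orbit.

\begin{theorem}[Wu \cite{Wu2}]
If $f$ is partially hyperbolic of class $C^{1+\theta}$, then $\dim_H(E(f,y)\cap V)=\dim M$ for every $y\in M$ and every nonempty open set $V$.
\end{theorem}

Our principal result is that this theorem fails for finite families, even if one asks only for a single common non-dense orbit.

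\begin{main}\label{main1}
There is a closed connected $11$-manifold $M$ with the following property. For every integer $r\geq2$ there is a $C^\infty$-partially hyperbolic diffeomorphism $F_0$ of $M$, with $\dim E^u=2$, such that every $C^r$-neighborhood of $F_0$ contains $C^r$-partially hyperbolic diffeomorphisms $f_1,\dots,f_{2N}$ satisfying
\[
ND(f_1)\cap\dots\cap ND(f_{2N})=\emptyset .
\]
Here $N=16\binom{r+11}{11}+19$, and all the $f_i$ have the same unstable foliation $W^u$.
\end{main}

The maps without a dense orbit can be discarded, so the examples may be taken transitive. The question in \cite{Wu2} therefore has a negative answer, and no notion of largeness which is closed under finite intersections can apply to all the sets $ND(f)$:

\begin{corollary}\label{cor}
For these maps, $\bigcap_iE(f_i,y)=\emptyset$ for every $y\in M$. One of the sets $ND(f_i)$ is not winning for Schmidt games on $M$. For each $x$, one of the sets $ND(f_i)\cap W^u(x)$ is not winning for Schmidt games on $W^u(x)$.
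\end{corollary}

For topological reasons this cannot happen with too few maps. No conformality and no distortion estimate is needed here.

\begin{main}\label{main2}
Let $f_1,\dots,f_m$ be $C^1$-partially hyperbolic diffeomorphisms of a closed $n$-manifold, each with $\dim E^u\geq m$. For all points $y_1,\dots,y_m$ and every nonempty open set $V$,
\[
\dim_H\Big(V\cap\bigcap_{i=1}^mE(f_i,y_i)\Big)\geq n-m>0 .
\]
\end{main}

The maps in Main Theorem \ref{main1} are skew products over a slow flow on $S^5$, which we call a clock. The position of the clock decides which of two unstable directions is expanded faster. If these two regimes alternate for long enough, a $C^r$-small perturbation acts as any prescribed composition of shears at the scale which has just been expanded to size one. We use this to push all points outside a thin grid onto orbits which later visit prescribed open sets. It remains to arrange that the grids of the different maps have no common point, although each grid is distorted by the nonlinear past of its own map. For this we make the past piecewise polynomial of degree $r$ with rational coefficients. Sufficiently many such polynomials satisfy integer linear relations, and these relations exclude a common point at all scales simultaneously.

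Several ingredients have precedents. Changing coordinates where the motion is trivial and concluding by Baire's theorem goes back to Anosov--Katok \cite{AK} and Fathi--Herman \cite{FH}. Turaev \cite{Tu} produced arbitrary renormalized maps from small perturbations by long passages near saddles, and Lemma \ref{shears} is a leafwise version of a theorem of Berger and Turaev \cite{BT}. The tilings in Lemma \ref{decay} follow \cite{Wu2}. A related phenomenon in the $C^1$ topology is Moreira's theorem \cite{Mo} that two regular Cantor sets can be made disjoint by a perturbation.

Section 2 introduces the skew products and their clocks. Section 3 contains the lemmas on unstable manifolds, and Section 4 the main perturbation. Main Theorem \ref{main1} and Corollary \ref{cor} are proved in Section 5. Section 6 proves Main Theorem \ref{main2} and is independent of the others.

We write $\T=\R/\Z$, and $\|t\|$ is the distance from a real number $t$ to $\Z$. Smooth means $C^\infty$, and $C^r$-norms refer to fixed finite atlases. In Sections 2--5 we fix $r\geq2$ and put
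\[
d=\binom{r+11}{11},\qquad N=16d+19 .
\]

\section{Skew products over a clock}
\subsection{The model}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. It has orthonormal eigenvectors $\e,\e'$ of irrational slope, with eigenvalues $\lambda>2$ and $\lambda^{-1}$. We choose them with positive first coordinates $\alpha,\alpha'$. Let
\[
\Sigma=(\T^2\times\R)/\big((p,s+1)\sim(Ap,s)\big),
\]
with the metric $\lambda^{2s}dx^2+\lambda^{-2s}dy^2+ds^2$, where $p=x\e+y\e'$. Put
\[
Z=S^5,\qquad M=Z\times\Sigma\times\Sigma .
\]
A point of $M$ is written $(z,s,p,q)$, with $s=(s_1,s_2)\in\R^2$, $p=x_1\e+y_1\e'$ and $q=x_2\e+y_2\e'$. The manifold $M$ is a bundle over $B=Z\times\T^2$ with fiber $X=\T^2\times\T^2$. A local lift of $s$ from $\T^2$ to a bounded subset of $\R^2$ gives a local trivialization. The sets $(z,s,p+\R\e,q+\R\e)$ are called \emph{leaves}. Each leaf is a Euclidean plane and is dense in its fiber.

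Let $\tau:Z\to[1,\infty)^2$ be smooth, and let $Y$ be a vector field on $Z$ with flow $\phi^t$. Define a flow on $M$ by
\[
F^t(z,s,p,q)=\Big(\phi^tz,\ s+\int_0^t\tau(\phi^{t'}z)\,dt',\ p,\ q\Big).
\]
It covers a flow $T^t$ on $B$. We write $F=F^1$ and $T=T^1$. By Gronwall's inequality there is $\mu=\mu(r)>1$ such that, if $\|Y\|_{C^r}\leq1$, the derivatives of $T^j$ of order at most $r$ are $O(\mu^j)$. Only the implied constant depends on $\tau$. Choose $\kappa$ so that $1,\sqrt2,\kappa$ are rationally independent and
\begin{equation}\label{e:kappa}
\lambda^\kappa>(\mu\lambda^{\sqrt2})^r .
\end{equation}
We now fix $\tau$, equal to $(\kappa,\sqrt2)$ on a nonempty open set $R_1$ and to $(\sqrt2,\kappa)$ on a nonempty open set $R_2$. We also fix disjoint closed geodesic arcs $\gamma,\gamma'\subset Z$, each meeting both $R_1$ and $R_2$. The complement of either arc is diffeomorphic to $\R^5$.

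Let $F_0$ be the map $F$ for $Y=0$. It expands the leaves by at least $\lambda$ and contracts the $y_1,y_2$-directions by at least $\lambda$. It preserves the bundle of $(z,s)$-directions, and is nearly isometric there once the metric of $Z$ is multiplied by a large constant. So $F_0$ is partially hyperbolic.

If $u$ is a vector field tangent to the leaves, $\mathrm{id}+u$ is defined by addition within leaves. Given a $C^r$-neighborhood of $F_0$, fix $\delta_0\in(0,1)$ so that, for all $Y,u$ of class $C^r$ with $\|Y\|_{C^r}+\|u\|_{C^r}\leq\delta_0$, the map $F\circ(\mathrm{id}+u)$ is a partially hyperbolic diffeomorphism in this neighborhood, has the leaves as unstable manifolds, and expands them by at least $2$. This is possible because partial hyperbolicity is open and these maps permute the leaves.

\begin{definition}
A \emph{slide} is a diffeomorphism $\mathrm{id}+u$ with $u$ smooth. It is of \emph{type} 1 if in local trivializations it has the form $(b,p,q)\mapsto(b,p+\varphi(b,q)\e,q)$, and of \emph{type} 2 if it has the form $(b,p,q)\mapsto(b,p,q+\varphi(b,p)\e)$.
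\end{definition}

Slides form a group normalized by $F^t$. We give it the $C^r$ topology of the fields $u$.

\begin{lemma}\label{small}
Let $Y$ be smooth with $\|Y\|_{C^r}\leq1$, and let $S$ be a slide of type $a$. Suppose that there is $t_0$ such that $\phi^{-t}z\in R_a$ for all $t\geq t_0$ and all $z$ in the projection of $\supp S$ to $Z$. Then $F^{-j}SF^j\to\mathrm{id}$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Take $a=1$; the other case is symmetric. In trivializations from a fixed finite family, $F^j(b,p,q)=(T^jb,A^{n_1}p,A^{n_2}q)$, and so
\[
F^{-j}SF^j(b,p,q)=\big(b,\ p+\lambda^{-n_1}\varphi(T^jb,A^{n_2}q)\e,\ q\big).
\]
On the support of this map $n_1=\kappa j+O(1)$ and $n_2=\sqrt2j+O(1)$. The displacement thus has $C^r$-norm $O(\lambda^{-\kappa j}(\mu\lambda^{\sqrt2})^{rj})$, which tends to zero by \eqref{e:kappa}.
\end{proof}

\subsection{Clocks}
Everything in this subsection and the next applies equally to $\gamma'$.

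\begin{definition}
A \emph{clock} at $\gamma$ consists of a smooth vector field $Y$ on $Z$, vanishing near $\gamma$, and a diffeomorphism $H:\R^4\times\R\to Z\setminus\gamma$, its \emph{chart}, such that $H^*Y=\psi\,\partial_\zeta$ with $\psi\geq0$. Here $(v,\zeta)$ are the coordinates of $\R^4\times\R$.

A \emph{system} at $\gamma$ is a clock together with slides $\sigma_i=\mathrm{id}+u_i$, $1\leq i\leq N$, which are the identity over a neighborhood of $\gamma$ and satisfy $\|Y\|_{C^r}+\|u_i\|_{C^r}<\delta_0$. Its \emph{maps} are $f_i=F\circ\sigma_i$.
\end{definition}

Two systems are close if their data $(Y,u_1,\dots,u_N)$ are $C^r$-close; the charts need not be close. We identify $Z\setminus\gamma$ with $\R^5$ through the chart. We call $\zeta$ the \emph{height}, the sets $\{v\}\times\R$ the \emph{lines}, and the projection of a set to $\R^4$ its \emph{shadow}. The speed $\psi$ has compact support, and trajectories move upwards along lines.

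Call a compact subset of a manifold a \emph{block} if it is convex in some coordinate chart. We use two standard facts.
\begin{enumerate}
\item[\textbf{(D1)}] A smooth embedding into $\R^5$ of an open convex subset of $\R^5$ agrees on any given compact subset with a diffeomorphism of $\R^5$ (the disc theorem, cf.\ \cite{P}).
\item[\textbf{(D2)}] In a connected manifold of dimension at least two, finitely many disjoint blocks can be sent into prescribed nonempty open sets by a compactly supported diffeomorphism. (Shrink each block towards a point, and move these points.)
\end{enumerate}

We will modify clocks in three ways. The first two are immediate.

\emph{Opening.} To open a compact set $K\subset\R^5$ is to add to $\psi$ a nonnegative function, positive on $K\cap\{\psi=0\}$ and supported in a small neighborhood of that set. Afterwards $\psi>0$ on $K$. The change of $Y$ can be arbitrarily small, and can avoid any given compact subset of $\{\psi>0\}$.

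\emph{Placing.} Let $K\supset\supp\psi$ be compact, and consider finitely many disjoint blocks in the unbounded component $O$ of $\R^5\setminus K$. Since $\gamma$ meets $R_1$ and $R_2$, so does $H(O)$. By (D2) we may replace $H$ by $H\circ g$, with $g$ compactly supported in $O$, so that each block is mapped into whichever of $R_1,R_2$ we prescribe. This changes neither $Y$, nor $\psi$, nor the chart near $K$.

The third operation changes only the chart. It sends a given family of lines many times through another one.

\begin{lemma}[Rerouting]\label{reroute}
Consider a clock, a compact set $P\subset\R^4$, an open ball $W$ in the unbounded component of $\R^4\setminus P$, and an integer $J\geq1$. Let $\rho$ be so large that the interior of $D=\{|v|\leq\rho\}$ contains $P\cup W$ and the interior of $C=D\times[-\rho,\rho]$ contains $\supp\psi$. Regard $C$, and the \emph{old segments} $\{v\}\times[-\rho,\rho]$ with $v\in D$, as subsets of $Z$. Then $Y$ is a clock for a new chart in which every old segment lies on a line, and there is an embedding $\chi$ of a neighborhood of $D$ into $\R^4$ such that, in the new chart:
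\begin{enumerate}
\item for $v\in P$, the set $C\cap(\{\chi(v)\}\times[-2\rho,7\rho])$ is the old segment over $v$;
\item every point of the \emph{gap} $\chi(D)\times[3\rho,7\rho]$ lies on a ray of constant height disjoint from $C$;
\item every line over $\chi(D)$ contains $J$ disjoint old segments over $W$ between the heights $8\rho$ and $(10J+2)\rho$;
\item some line over the unbounded component of $\R^4\setminus\chi(P)$ contains an old segment over $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=(0,10\rho,0,0)$, $v^*=(\rho+1,0,0,0)$ and
\[
\chi(v)=\Big(\exp(v_1)\cos\frac{\pi v_2}{5\rho},\ \exp(v_1)\sin\frac{\pi v_2}{5\rho},\ v_3,\ v_4\Big).
\]
This is a local diffeomorphism, and $\chi(v)=\chi(v')$ exactly when $v-v'\in\Z a$. The blocks $D+a,\dots,D+Ja$ and $\{v^*\}$ are disjoint and lie in the unbounded component of $\R^4\setminus P$. By (D2) there is a diffeomorphism $g$ of $\R^4$, equal to the identity on $P$, such that $g(W)$ contains them all. Define
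\[
\Theta(v,\zeta)=\big(\chi(g(v)),\ \zeta+g(v)_2\big),\qquad v\in\R^4,\quad|\zeta|<2\rho .
\]
If two points have the same image, their heights differ by a multiple of $10\rho$, so they are equal, and then the points coincide. Thus $\Theta$ is an embedding. It preserves $\partial_\zeta$. By (D1) it agrees near $C$ with a diffeomorphism $\tilde\Theta$ of $\R^5$, and we take $H\circ\tilde\Theta^{-1}$ as the new chart.

For $v\in\R^4$, the line over $\chi(v)$ meets $\Theta(C)$ exactly in the images of the old segments over those points $g^{-1}(v+ja)$, $j\in\Z$, which lie in $D$. The $j$th one occupies the heights $v_2+10j\rho+[-\rho,\rho]$. This gives (1) and (3). It also gives (2), with rays in the $v_3$-direction. For (4) take the line over $\chi(v^*)$.
\end{proof}

\subsection{Tours and packets}
Fix a finite family $\cU$ of nonempty open subsets of $M$, each of the form $U=U_B\times U_X$ in a local trivialization.

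\begin{definition}
A \emph{tour} of a clock is a compact segment $\Gamma$ of a nonconstant trajectory of $Y$ with the following property. Every two-sided $T$-orbit over this trajectory contains, for each $U\in\cU$, a point of $U_B$ lying over the interior of $\Gamma$.
\end{definition}

These $T$-orbits are parametrized by the compact set $\T^3$, through the value of $s$ and the time modulo $1$ at a fixed point of the trajectory. Hence if $\{v\}\times I$ is a tour, so is $\{v'\}\times I$ for all $v'$ near $v$.

\begin{lemma}\label{tour}
Every clock can be approximated by clocks having a tour.
\end{lemma}

\begin{proof}
Extend $T^t$ to a flow on $B\times\T=Z\times\T^3$, with the last coordinate moving at unit speed. Given nonempty open sets $O_1,\dots,O_n\subset Z\times\T^3$, we claim that after an arbitrarily small perturbation some orbit segment over $\{\psi>0\}$ meets them all.

For $n=0$, open a point. Suppose that a segment over $\Gamma\subset\{v\}\times\R$ meets $O_1,\dots,O_{n-1}$. The set $O_n$ contains an open product $(W\times I)\times O'$, where $W$ is a ball not containing $v$ and $I$ is a bounded interval. Apply Lemma \ref{reroute} with $P=\{v\}$, $J=1$ and $C\supset W\times I$. The new line through $\Gamma$ crosses the gap and later reaches a point $z_*$ of the old set $W\times I$. Choose a point $z_1$ of this line in the interior of the gap, and place it in $R_1$, keeping the chart on $C$. Take a bump function $\beta\geq0$, supported in the part of the gap lying in $R_1$, with $\beta(z_1)>0$. Open the part of the line from $\Gamma$ to $z_*$ on which $\beta=0$, without changing $\psi$ on $\Gamma$ or near $z_1$. Finally replace $\psi$ by $\psi+\delta\beta$, with $\delta>0$.

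Our orbit now continues to $z_*$. Its travel time depends continuously on $\delta$ and tends to infinity as $\delta\to0$, and only the time spent in $R_1$ varies. Its $\T^3$-coordinate on arrival therefore runs through a ray of direction $(\kappa,\sqrt2,1)$. This ray is dense, so the coordinate lies in $O'$ for arbitrarily small values of $\delta$. The claim follows.

We can thus make an orbit segment $\epsilon$-dense in $Z\times\T^3$. Its translates by $\T^3$ are also $\epsilon$-dense orbit segments. Fix points $b_U\in U_B$. Each translate passes within $\epsilon$ of $(b_U,0)$. After flowing for a time of absolute value at most $\epsilon$, it lies in $U_B\times\{0\}$, provided $\epsilon$ is small in terms of $\cU$ and a bound for the speed of the flow. So the projection of the segment to $Z$, prolonged by time $1$ at both ends, is a tour.
\end{proof}

\begin{definition}
A \emph{packet} is a compact subset of $\{\psi>0\}$ whose intersection with each line is empty, or is connected and crossed in time less than $1$. A finite family of packets, whose union has shadow $P$, is \emph{admissible} if some line over the unbounded component of $\R^4\setminus P$ contains a tour.
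\end{definition}

\section{Moving points along unstable manifolds}
\subsection{The area of the surviving set}

\begin{lemma}\label{decay}
Given $\epsilon,R>0$, there is an integer $J$, the same for all systems, with the following property. Let $f$ be a map of a system, and let $\Delta$ be a disc of radius $R$ in a leaf over $b\in B$. If $b,Tb,\dots,T^kb$ visits each $U_B$ at least $J$ times, then the points $w\in\Delta$ such that $w,fw,\dots,f^kw$ misses some $U\in\cU$ form a set of area less than $\epsilon$.
\end{lemma}

\begin{proof}
It suffices to treat one set $U$. Let $S\subset\Delta$ be the corresponding set, and write $|\cdot|$ for area. Since the leaves are the orbits of a minimal action on $X$, there are $R_0>\rho_0>0$ such that every square of side $R_0$ in a leaf over $U_B$ contains a disc of radius $2\rho_0$ lying in $U$. The maps $f$ are uniformly $C^2$, and their inverses contract leaves by $2$. Summing a geometric series gives a uniform $K$ such that the leaf Jacobian of $f^{-j}$, $j\geq0$, varies by a factor at most $K$ on leaf sets of diameter at most $4R_0$.

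Let $k_0$ be large, and put $\delta=2^{1-k_0}R_0<\rho_0$. Choose visiting times $k_0\leq k_1<\dots<k_n\leq k$ with gaps at least $k_0$, where $n\geq J/k_0-2$. Tile the leaf containing $f^{k_l}\Delta$ by squares of side $R_0$. Let $\cQ_l$ consist of the squares meeting $f^{k_l}S$, and put $S_l=\bigcup_{Q\in\cQ_l}f^{-k_l}Q\supset S$.

A square of $\cQ_{l+1}$, pulled back to time $k_l$, has diameter less than $\delta$ and meets $f^{k_l}S$. So it lies in the $\delta$-neighborhood $Q^\delta$ of some $Q\in\cQ_l$. It contains a point outside $U$, so it misses the disc of radius $\rho_0$ concentric with the disc chosen in $Q$. Consequently
\[
|S_{l+1}|\leq\Big(1+K\frac{|Q^\delta\setminus Q|}{R_0^2}-\frac{\pi\rho_0^2}{KR_0^2}\Big)|S_l| .
\]
Fix $k_0$ so that the factor is less than $1$. Since $|S_1|\leq\pi(R+R_0)^2$, the area of $S$ tends to zero uniformly as $J\to\infty$.
\end{proof}

\subsection{Shears}
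A \emph{shear} of $X$ is a map $(p,q)\mapsto(p+\varphi(q)\e,q)$ (type 1) or $(p,q)\mapsto(p,q+\varphi(p)\e)$ (type 2), with $\varphi$ smooth. Let $\partial_1,\partial_2$ be the constant vector fields $(\e,0),(0,\e)$ on $X$. For a smooth function $h$ on $X$ put $\xi_h=(\partial_2h)\partial_1-(\partial_1h)\partial_2$.

\begin{lemma}\label{shears}
For a smooth family $h_t$, the time-one map of $\xi_{h_t}$ is a uniform limit of finite compositions of shears.
\end{lemma}

\begin{proof}
Let $\mathfrak h$ be the set of functions $h$ such that the flow of $\xi_h$ consists of such limits. It is closed in $C^\infty(X)$. The flows of the sum and of the bracket of two smooth vector fields are uniform limits of compositions of their flows. So $\mathfrak h$ is a vector space, and the fields $\xi_h$, $h\in\mathfrak h$, are closed under brackets. All functions $a(p)$ and $b(q)$ belong to $\mathfrak h$, since their flows are shears. Also $[\xi_a,\xi_b]=-\xi_{\partial_1a\,\partial_2b}$. As $\e$ has irrational slope, every trigonometric polynomial of mean zero on $\T^2$ is the derivative along $\e$ of another one. Hence $\mathfrak h$ contains all trigonometric polynomials on $X$, and $\mathfrak h=C^\infty(X)$. Finally, approximate $h_t$ by families which are piecewise constant in $t$.
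\end{proof}

Call a compact set $K\subset X$ \emph{$\epsilon$-thin} if, for every $(p,q)\in X$, the set
\[
\{(x_1,x_2)\in\R^2:\ x_1^2+x_2^2\leq16,\ (p+x_1\e,q+x_2\e)\in K\}
\]
has area less than $\epsilon$. This area is upper semicontinuous in $(p,q)$, and it is the decreasing limit of the corresponding areas for closed neighborhoods of $K$. By compactness, a sufficiently small closed neighborhood of an $\epsilon$-thin set is $\epsilon$-thin.

For $t\in\R$, $0<\eta<1/4$ and an integer $\nu\geq1$, let $G(t,\eta,\nu)$ be the set of $p=(p_1,p_2)\in\T^2$ for which each of
\begin{equation}\label{e:four}
p_1,\qquad p_2,\qquad (A^\nu p)_1,\qquad (A^{-\nu}p)_1
\end{equation}
is at distance at least $\eta$ from $t$ in $\T$.

\begin{lemma}\label{sweep}
Let $K$ be $\epsilon$-thin with $\epsilon=\eta^3/64$. For every sufficiently large $\nu$ there is a finite composition of shears $\Phi$ such that $\Phi(G\times G)\cap K=\emptyset$, where $G=G(t,\eta,\nu)$.
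\end{lemma}

\begin{proof}
We first cover $G$ by rectangles. Lift it into $Q=[t+\eta,t+1-\eta]^2$, write $p=x\e+y\e'$, and put $\ell=(\alpha\lambda^\nu)^{-1}$, $\ell'=(\alpha'\lambda^\nu)^{-1}$. On $Q$ we have $(A^\nu p)_1=x/\ell+O(\lambda^{-\nu})$ and $(A^{-\nu}p)_1=y/\ell'+O(\lambda^{-\nu})$. For large $\nu$, the points of $G$ therefore satisfy
\begin{equation}\label{e:margins}
\|x/\ell-t\|\geq\eta/2,\qquad\|y/\ell'-t\|\geq\eta/2 .
\end{equation}
The second condition defines disjoint closed intervals of values of $y$. For each such interval $I'$ for which $Q\cap\{y\in I'\}$ is nonempty, project this convex set to the $x$-axis. Prolong the resulting interval at both ends, first by $\eta/4$ and then to the next point of $\ell(t+\Z)$, and call the result $I$. The rectangle $I\times I'$ is within distance $\eta/4+\ell+\ell'<\eta$ of $Q$, so it lies in $(t,t+1)^2$. These rectangles are thus embedded and disjoint in $\T^2$, and they cover $G$. Each $I$ has length $n\ell\in[\eta/2,\sqrt2]$ with $n$ an integer.

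Fix two rectangles $I_1\times I_1'$ and $I_2\times I_2'$, with $|I_a|=n_a\ell$. In $I_1\times I_2$, the first condition of \eqref{e:margins} on both coordinates defines $n_1n_2$ squares of side $(1-\eta)\ell$. We call them tiles. They are centered in the cells of a grid of mesh $\ell$. Consider also the grid of mesh $\tilde\ell=(1-\eta/2)\ell$ with the same lower left corner. For large $\nu$ at least $(1+\eta/4)n_1n_2$ of its cells lie in $I_1\times I_2$. Call such a cell bad if it contains a point $(x_1,x_2)$ such that $(x_1\e+y_1\e',x_2\e+y_2\e')\in K$ for some $y_1\in I_1'$, $y_2\in I_2'$. For any fixed $(y_1,y_2)\in I_1'\times I_2'$, the bad cells lie in the $2(\ell+\ell')$-neighborhood of $K$, which is $\epsilon$-thin for large $\nu$. Their number is then less than
\[
\epsilon/\tilde\ell^2\leq\eta^3/(16\ell^2)\leq\eta n_1n_2/4 .
\]
So there are at least as many good cells as tiles.

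We now move the tiles by translations, keeping them disjoint and in the interior of $I_1\times I_2$. First let their centers follow the homotheties about the lower left corner with ratios from $1$ to $1-\eta/2$. The tiles end up centered in distinct cells of the finer grid. If a tile occupies a bad cell, some good cell is empty. Join the two by a simple path of adjacent cells. Move the tile on this path which is nearest to the empty end into that end, move the next tile into the cell just vacated, and so on. The effect on the set of occupied cells is to replace the bad cell by the good one. After finitely many repetitions all tiles are in good cells.

This motion is generated by a time-dependent Hamiltonian with compact support in the interior of $I_1\times I_2$: cut off, near each tile, the affine function which generates its translation. Multiply it by a function of $(y_1,y_2)$ equal to $1$ on $I_1'\times I_2'$ and supported close to this set. Different pairs of rectangles give functions on $X$ with disjoint supports. Let $h_t$ be their sum. The time-one map of $\xi_{h_t}$ sends the compact set $G\times G$ into $X\setminus K$, and Lemma \ref{shears} finishes the proof.
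\end{proof}

\subsection{Grids in general position}
For $1\leq i\leq N$, the \emph{$i$th grid} of mesh $\delta$ in $\R^n$ consists of the cubes $\delta(k+\frac iN(1,\dots,1)+[0,1]^n)$, $k\in\Z^n$. The \emph{core} of a cube is the set of its points at distance at least $\delta/(3N)$ from its boundary. Each coordinate of a point is closer than this to the faces of at most one of the $N$ grids. Hence:
\begin{equation}\label{e:core}
\begin{gathered}
\text{every point of $\R^n$ lies in a core of the $i$th grid}\\
\text{for all but at most $n$ indices $i$.}
\end{gathered}
\end{equation}
For a cube $Q$ we let $\beta_Q$ be a smooth function, equal to $1$ on the core and supported in the interior, whose derivatives of order $k$ are $O(\delta^{-k})$.

\begin{lemma}\label{poly}
Let $L$ be a compact subset of an open set $O\subset\R^{11}$, and let $g_1,\dots,g_N:O\to\R^2$ be smooth. There are smooth maps $\tilde g_i$, arbitrarily $C^r$-close to $g_i$ and equal to $g_i$ outside an arbitrarily small neighborhood of $L$, and a finite set $\cP$ of polynomials of degree at most $r$ with rational coefficients, with the following property. For each $w\in L$ and all but at most $11$ indices $i$, both components of $\tilde g_i(w)$ belong to $\{\Pi(w):\Pi\in\cP\}$.
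\end{lemma}

\begin{proof}
Take a small mesh $\delta$. For each cube $Q$ of the $i$th grid which meets $L$, Taylor's formula gives a polynomial map $\Pi_Q$ of degree at most $r$ such that $D^k(\Pi_Q-g_i)=O(\delta^{r+1-k})$ on $Q$ for $k\leq r$. A slight change makes its coefficients rational and keeps this estimate. Put $\tilde g_i=g_i+\sum_Q\beta_Q(\Pi_Q-g_i)$. Then $\|\tilde g_i-g_i\|_{C^r}=O(\delta)$, and \eqref{e:core} applies.
\end{proof}

Fix real numbers $t_1,\dots,t_N$ such that $1,t_1,\dots,t_N$ are rationally independent. The point of the next lemma is that $\eta$ does not depend on $c$.

\begin{lemma}\label{position}
For a finite set $\cP$ as above there is $\eta\in(0,1/4)$ such that, for all $c\in\R$ and $w\in\R^{11}$, at most $d$ indices $i$ satisfy
\[
\min_{\Pi\in\cP}\|c\,\Pi(w)-t_i\|\leq2\eta .
\]
\end{lemma}

\begin{proof}
The rational polynomials of degree at most $r$ in $11$ variables form a space of dimension $d$ over $\mathbb Q$. For each set $I$ of $d+1$ indices and each choice of $\Pi_i\in\cP$, $i\in I$, fix a nontrivial integer relation $\sum_{i\in I}a_i\Pi_i=0$. There are finitely many of these, and $\sum a_it_i\notin\Z$. Choose $\eta$ with $2\eta\sum|a_i|<\|\sum a_it_i\|$ for all of them. If $\|c\,\Pi_i(w)-t_i\|\leq2\eta$ for all $i\in I$, multiplying by $a_i$ and summing contradicts this choice.
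\end{proof}

\section{Every packet can be captured}
We say that a system \emph{captures} $w\in M$ if, for some $i$, the forward $f_i$-orbit of $w$ meets every $U\in\cU$. To capture all points of a given compact set is an open condition.

A \emph{piece} is a compact subset of $M$ whose projection to $\Sigma\times\Sigma$ lies in the image of a bounded open subset of $\R^6$ on which $(s_1,s_2,x_1,y_1,x_2,y_2)$ is a coordinate system.

\begin{proposition}\label{capture}
Consider a system with an admissible family of packets, and a piece $L$ lying over one of the packets. There is an arbitrarily close system which captures every point of $L$, and for which the same subsets of $Z$ form an admissible family of packets.
\end{proposition}

\begin{proof}
Let $V$ be the packet below $L$, and let $P$ be the shadow of the union of the packets. We make finitely many changes, each of which can be arbitrarily small.

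\medskip
\emph{Step 1: making the past polynomial.}
By admissibility there are a ball $W$ in the unbounded component of $\R^4\setminus P$ and an interval $I$ such that $\{v\}\times I$ is a tour for all $v\in\overline W$. Choose a compact box $C_0\subset\R^5$, a product of intervals, whose interior contains these tours, the packets, and the projections of the supports of the $\sigma_i$. Open $C_0$ without changing $Y$ on the packets or on these tours. After this, $Y$ will not be changed on $C_0$.

All trajectories starting in $V$ have left $C_0$ by some integer time $k_0$. Consider the slides $h_i=F^{-k_0}f_i^{k_0}$. The chart of the clock and the definition of a piece give coordinates identifying a neighborhood of $L$ with an open subset of $\R^{11}$. We keep these coordinates for the points of $L$. The map $h_i$ replaces $(x_1,x_2)$ by a smooth $\R^2$-valued function $g_i$ and leaves the other coordinates unchanged. Lemma \ref{poly} gives $\tilde g_i=(\tilde g_i^1,\tilde g_i^2)$ and $\cP$. Let $\tilde h_i$ be the slide obtained from $h_i$ by replacing $g_i$ with $\tilde g_i$.

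Since $V$ is a packet, it is disjoint from the closed set of points lying at or above a point of $\phi^1(V)$ on the same line. We take $\tilde h_i$ to differ from $h_i$ only over a neighborhood of $V$ in $C_0$ which misses this closed set. Replace $\sigma_i$ by $\sigma_ih_i^{-1}\tilde h_i$. This is a small change. It affects the orbit of $w\in L$ only at time $0$, so that now $f_i^{k_0}(w)=F^{k_0}\tilde h_i(w)$.

The slides will not be changed again over $C_0$. We have
\[
F^{-k}f_i^k=(F^{1-k}\sigma_iF^{k-1})\cdots(F^{-1}\sigma_iF)\,\sigma_i ,
\]
and on the fiber of $w$ the factors belonging to the initial stay in $C_0$ depend only on the data over $C_0$. Hence, whatever changes are made outside $C_0$,
\begin{equation}\label{e:past}
f_i^k(w)=F^k\tilde h_i(w)\qquad(w\in L)
\end{equation}
from the time at which the trajectory leaves $C_0$, up to and including the next integer time at which its base point in $B$ lies below $\supp\sigma_i$.

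\medskip
\emph{Step 2: preparing the future.}
Let $\eta$ be given by Lemma \ref{position}, and put $\epsilon=\eta^3/64$. Let $J$ be given by Lemma \ref{decay} for $\epsilon$ and $R=4\lambda^{2+2\|\tau\|_\infty}$. Apply Lemma \ref{reroute} to $P,W,J$, with $C\supset C_0$, and use the new chart from now on. By (1) the packets are still packets, with total shadow $\chi(P)$, and by (4) they are admissible. This will remain true, because neither $Y$ nor the chart will change on $C_0$.

Open $\chi(D)\times[6\rho,(10J+2)\rho]$, by adding to $\psi$ a function which is smaller than $\rho/2$ and supported above height $5\rho$. We call $\chi(D)\times\{6\rho\}$ the \emph{exit}. For $\omega=(v,s,\theta)\in\chi(D)\times\R^2\times\R$ and $(p,q)\in X$ write
\[
[\omega;p,q]=F^\theta\big((v,6\rho),s,p,q\big).
\]
If $\omega\in\Omega:=\chi(D)\times[0,2]^3$, this point lies over the gap. By (3) its trajectory then crosses $J$ disjoint tours within an integer time $k_1$ independent of $\omega$. Let $K_i(\omega)$ be the set of $(p,q)$ such that the iterates $f_i^k[\omega;p,q]$, $0\leq k\leq k_1$, miss some $U\in\cU$. The map $(p,q)\mapsto[\omega;p,q]$ stretches leaves by factors between $1$ and $R/4$. So $K_i(\omega)$ is $\epsilon$-thin by Lemma \ref{decay}. All further changes will take place below height $6\rho$, and will not affect these sets.

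The set $\{(\omega,p,q):\omega\in\Omega,\ (p,q)\in K_i(\omega)\}$ is compact, and small neighborhoods of thin sets are thin. Hence there is $\delta$, the reciprocal of an integer, such that $K_i(Q)=\bigcup_{\omega\in Q}K_i(\omega)$ is $\epsilon$-thin for every cube $Q\subset\Omega$ of side $\delta$ and every $i$. Put $c_i=i\delta/N\in(0,1]$. Let $\cQ_i$ consist of the cubes of the $i$th grid of mesh $\delta$ in $\R^7$ which meet $\chi(P)\times\R^3$ and lie in $\R^4\times[c_i,c_i+1]^3$. We take $\delta$ so small that these cubes lie in $\Omega$.

By Lemma \ref{sweep} there are a single $\nu$ and compositions of shears $\Phi_{i,Q}$, $Q\in\cQ_i$, such that
\begin{equation}\label{e:swept}
\Phi_{i,Q}(G_i\times G_i)\cap K_i(Q)=\emptyset,\qquad G_i=G(t_i,\eta,\nu).
\end{equation}
Inserting identities, we can write $\Phi_{i,Q}=S_{i,Q,1}\circ\dots\circ S_{i,Q,m}$, where neither $m$ nor the type $a_l$ of $S_{i,Q,l}$ depends on $i$ or $Q$.

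Define a slide $S_{i,l}$ of type $a_l$ as follows. For $\omega\in Q\in\cQ_i$, it acts on the coordinates $(p,q)$ of $[\omega;p,q]$ by the shear $S_{i,Q,l}$ with its function $\varphi$ multiplied by $\beta_Q(\omega)$. Elsewhere it is the identity. This is well defined because the interiors of the cubes of $\cQ_i$ parametrize disjoint open subsets of $B$. The slides $S_{i,l}$ are not small. We will insert small conjugates of them at earlier times.

\medskip
\emph{Step 3: inserting the shears.}
Choose disjoint closed intervals $I_1>I_2>\dots>I_m$ of positive length in $(3\rho,4\rho)$. By (2), the blocks $\chi(D)\times I_l$ lie in the unbounded component of the complement of $C\cup\supp\psi$. Place the $l$th block in $R_{a_l}$, keeping the chart near $C\cup\supp\psi$.

We treat $l=1,\dots,m$ in turn. Let $\zeta_l$ be the midpoint of $I_l$. Open $\chi(D)\times[\zeta_l,6\rho]$, keeping $\psi=0$ on $\chi(D)\times[3\rho,\min I_l]$. The backward trajectories from the exit now enter the $l$th block in bounded time and stay there forever. By Lemma \ref{small} there is an integer $j_l>j_{l-1}+2$, where $j_0=0$, for which all the slides
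\[
\hat S_{i,l}=F^{-j_l}S_{i,l}F^{j_l}
\]
are as small as we wish. The backward trajectory segments of duration $j_l+1$ from the exit form a compact subset of $\{\psi>0\}$. We do not change $Y$ on it afterwards, so the displayed formula stays valid. Note that $\hat S_{i,l}$ is supported over the gap, in the region $c_i<\theta+j_l<c_i+1$, which is below the exit. We may take $j_1$ as large as we like in terms of $L$, $\eta$ and $\nu$.

Finally open $\chi(P)\times[-2\rho,6\rho]$, and replace $\sigma_i$ by $\sigma_i\hat S_{i,1}\cdots\hat S_{i,m}$. The factors have disjoint supports. This completes the definition of the new system.

\medskip
\emph{Step 4: the new system captures $L$.}
Let $w\in L$. By (1) its trajectory reaches the exit, at a point $(v,6\rho)$ with $v\in\chi(P)$, without returning to $C_0$. This happens at a time $t^*>j_m$. Let $s^*\in\R^2$ be the value of $s$ at that time, continued along the flow from its initial value. For each $i$ there are unique $n=(n_1,n_2)\in\Z^2$ and $k\in\Z$ such that
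\[
\omega_i:=(v,\ s^*-n,\ k-t^*)\in\R^4\times[c_i,c_i+1)^3 .
\]
As $i$ varies, each of $n_1,n_2$ takes at most two values. Since both components of $\tau$ are at least $1$, we have $n_1,n_2\geq j_1-O(1)$, with a constant depending only on $L$.

After leaving $C_0$ and before time $k$, the map $f_i$ acts on the orbit of $w$ as $F\hat S_{i,l}$ at the times $k-j_l$, and as $F$ at all other times. By \eqref{e:past},
\[
f_i^k(w)=F^{j_1}\hat S_{i,1}F^{j_2-j_1}\hat S_{i,2}\cdots\hat S_{i,m}F^{k-j_m}\tilde h_i(w)
=S_{i,1}\cdots S_{i,m}F^k\tilde h_i(w).
\]
By the definition of $\Sigma$, we have $F^k\tilde h_i(w)=[\omega_i;p^i,q^i]$, where
\[
p^i=\lambda^{n_1}\tilde g_i^1(w)\e+\lambda^{-n_1}y_1\e',\qquad
q^i=\lambda^{n_2}\tilde g_i^2(w)\e+\lambda^{-n_2}y_2\e' ,
\]
and $y_1,y_2$ are the stable coordinates of $w$. For $j_1$ large, $\lambda^{\nu-n_a}|y_a|\leq\eta$ for $a=1,2$ and all $w\in L$. Each of the four numbers \eqref{e:four} for $p^i$ is then within $\eta$ of $c\,\tilde g_i^1(w)$ modulo $1$, where $c$ is the corresponding one of
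\[
\lambda^{n_1}\e_1,\qquad\lambda^{n_1}\e_2,\qquad\lambda^{n_1+\nu}\e_1,\qquad\lambda^{n_1-\nu}\e_1 ,
\]
and $\e=(\e_1,\e_2)$. The same holds for $q^i$, with $n_2$ and $\tilde g_i^2$. For our fixed $w$, at most $16$ values of $c$ occur as $i$ varies.

We now discard three sets of indices:
\begin{itemize}
\item the at most $11$ exceptional indices of Lemma \ref{poly};
\item the indices for which $\omega_i$ is not in a core of the $i$th grid; there are at most $7$ by \eqref{e:core}, because the grids are $\Z^7$-periodic and the $\omega_i$ agree modulo $\Z^7$;
\item for each of the $16$ values of $c$, the at most $d$ indices of Lemma \ref{position}.
\end{itemize}
Since $11+7+16d<N$, some index $i$ remains. For this index $(p^i,q^i)\in G_i\times G_i$, and $\omega_i$ lies in the core of a cube $Q\in\cQ_i$. Therefore
\[
f_i^k(w)=[\omega_i;\Phi_{i,Q}(p^i,q^i)] .
\]
By \eqref{e:swept}, $\Phi_{i,Q}(p^i,q^i)\notin K_i(\omega_i)$. So the forward $f_i$-orbit of $w$ meets every $U\in\cU$.
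\end{proof}

\section{Empty intersection on the manifold}
An admissible family of packets cannot cover $Z$. We therefore use two systems, each of which takes care of the set missed by the other.

\begin{proposition}\label{dense}
A system at $\gamma$ and a system at $\gamma'$ can be perturbed arbitrarily little so that every point of $M$ is captured by one of them.
\end{proposition}

\begin{proof}
By Lemma \ref{tour} we may assume that both clocks have tours. The lines containing tours then form a nonempty open family for each clock. Let $\varpi:Z\setminus\gamma\to\R^3$ be the map $(v,\zeta)\mapsto(v_1,v_2,v_3)$ in the first chart, and define $\varpi':Z\setminus\gamma'\to\R^3$ likewise.

The set $\varpi(\gamma')$ has measure zero. So there is $c\notin\varpi(\gamma')$ such that the surface $\varpi^{-1}(c)$ contains a tour of the first clock. The set $\mathcal E=\gamma\cup\varpi^{-1}(c)$ is compact and disjoint from $\gamma'$. It is the union of an arc and a smooth surface, so $\varpi'(\mathcal E)$ also has measure zero. Choose $c'\notin\varpi'(\mathcal E)$ such that $\varpi'^{-1}(c')$ contains a tour of the second clock. The compact set $\mathcal E'=\gamma'\cup\varpi'^{-1}(c')$ is disjoint from $\mathcal E$. Hence $Z=Z_1\cup Z_2$, where $Z_1,Z_2$ are compact, $Z_1\cap\mathcal E=\emptyset$ and $Z_2\cap\mathcal E'=\emptyset$.

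Consider the first system. The shadow $P$ of $Z_1$ misses $\{c\}\times\R\subset\R^4$. So the tour in $\varpi^{-1}(c)$ lies over the unbounded component of $\R^4\setminus P$. Choose a compact interval $I$ with $Z_1\subset P\times I$, and open $P\times I$ without changing the tour. Cutting $I$ into sufficiently short closed intervals, we obtain an admissible family of packets covering $Z_1$. The part of $M$ over each packet is a finite union of pieces. Apply Proposition \ref{capture} to these pieces one after another, each time with a perturbation so small that the earlier pieces stay captured. The resulting system captures every point over $Z_1$. Do the same with the second system and $Z_2$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Consider the data $(Y,u_1,\dots,u_N;Y',u_1',\dots,u_N')$ of all pairs consisting of a system at $\gamma$ and a system at $\gamma'$. Let $\mathcal X$ be their closure in the Banach space of such tuples of $C^r$ vector fields. It is a complete metric space and contains zero. By the choice of $\delta_0$, each element of $\mathcal X$ defines $2N$ partially hyperbolic $C^r$-diffeomorphisms in the prescribed neighborhood of $F_0$, whose unstable manifolds are the leaves. These maps depend continuously on the element.

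Let $U_1,U_2,\dots$ be a base of the topology of $M$ consisting of nonempty product sets in local trivializations. Let $\mathcal O_n\subset\mathcal X$ be the set where every point of $M$ has, under one of the $2N$ maps, a forward orbit meeting all of $U_1,\dots,U_n$. It is open because $M$ is compact. It is dense by Proposition \ref{dense} with $\cU=\{U_1,\dots,U_n\}$. By Baire's theorem we can choose an element of $\bigcap_n\mathcal O_n$. For each $w\in M$, one of its $2N$ maps works for infinitely many $n$, and the forward orbit of $w$ under that map is dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion holds because $E(f_i,y)\subset ND(f_i)$. By \cite{S}, in a complete metric space an $\alpha$-winning set is nonempty and is $\alpha'$-winning for all $0<\alpha'<\alpha$, and a countable intersection of $\alpha$-winning sets is $\alpha$-winning. So finitely many winning sets have a common point. Apply this in $M$ and in the plane $W^u(x)$.
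\end{proof}

\section{A few maps have common non-dense orbits}
We prove Main Theorem \ref{main2} by showing that the preimages of a small ball cannot cover a long path. The argument by nested paths is in the spirit of Ma\~n\'e \cite{Ma}.

\begin{lemma}\label{paths}
Let $f$ be a $C^1$-partially hyperbolic diffeomorphism of a closed manifold $M$, and let $y\in M$. Let $D$ be a compact embedded $C^1$ disc of dimension $\dim E^u$, transverse to $E^s\oplus E^c$, and let $I$ be a compact subset of its interior. For every $\epsilon>0$ there are $c>0$ and $k_1$ such that each path in $I$ of diameter at least $\epsilon$ contains a point $z$ with $f^k(z)\notin B(y,c)$ for all $k>k_1$.
\end{lemma}

\begin{proof}
Let $d_k$ be the length metric on $D$ obtained by pulling back the Riemannian metric by $f^k$. The tangent spaces of $f^kD$ approach $E^u$ uniformly. So there are $1<\sigma<\Lambda$ and $k_0$ such that $\sigma d_k\leq d_{k+1}\leq\Lambda d_k$ for $k\geq k_0$. In particular $d_k(I,\partial D)\to\infty$. For large $k$, the image under $f^k$ of a $d_k$-ball of fixed small radius about a point of $I$ is therefore a nearly flat graph over $E^u$. Increasing $k_0$, we obtain $\delta>0$ such that
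\begin{equation}\label{e:compare}
d_k(z,z')\leq2\,\mathrm{dist}(f^kz,f^kz')\quad\text{if }z,z'\in I,\ k\geq k_0,\ d_k(z,z')\leq\delta .
\end{equation}
Choose an integer $\ell$ with $\sigma^\ell\geq8(\ell+1)$, and then $c>0$ with $4c\ell\Lambda^\ell\leq\delta/4$.

Let $k\geq k_0+\ell$, and let $\Gamma\subset I$ be a path of $d_k$-diameter at least $\delta$. We claim that it has a subpath of $d_{k+\ell}$-diameter at least $\delta$ which avoids $f^{-j}B(y,c)$ for $k-\ell<j\leq k$. Passing to a subpath, we may assume that $d_k(z_0,\cdot)$ maps $\Gamma$ onto $[0,\delta/2]$ for some $z_0\in\Gamma$. For the above $j$, the $d_j$-diameter of $\Gamma$ is at most $\delta$. By \eqref{e:compare}, $\Gamma\cap f^{-j}B(y,c)$ has $d_j$-diameter at most $4c$, and hence $d_k$-diameter at most $4c\Lambda^\ell$. The images of these $\ell$ sets under $d_k(z_0,\cdot)$ lie in $\ell$ intervals of total length at most $\delta/4$. Their complement in $[0,\delta/2]$ contains a closed interval of length $\delta/(8(\ell+1))$. A subpath mapped onto this interval proves the claim.

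Choose $k_1\geq k_0$ so that paths in $I$ of diameter at least $\epsilon$ have $d_{k_1+\ell}$-diameter at least $\delta$. Apply the claim for $k=k_1+\ell,k_1+2\ell,\dots$, and take a point common to the resulting nested subpaths.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Take coordinates near a point of $V$. Since $\dim E^u\geq m$ for each map, there is an $m$-plane at this point which meets each of the $m$ subspaces $E^s\oplus E^c$ only in zero. A small neighborhood of the point in $V$ is then a product of $m$-cubes $I$ parallel to this plane, parametrized by an open subset of $\R^{n-m}$. For each $i$, each such cube lies in the interior of a disc as in Lemma \ref{paths} for $f_i$. All but countably many of the cubes miss the countable set $\{f_i^{-k}(y_i):k\geq0,\ 1\leq i\leq m\}$. Fix one of these cubes $I$.

By Lebesgue's covering theorem (cf.\ \cite{HW}), there is $\epsilon>0$ such that every open cover of $I$ by sets of diameter at most $\epsilon$ has $m+1$ members with a common point. Apply Lemma \ref{paths} to each $f_i,y_i$, with common constants $c$ and $k_1$, and put
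\[
O_i=I\cap\bigcup_{k>k_1}f_i^{-k}B(y_i,c).
\]
The components of $O_i$ are open in $I$ and path connected, so they have diameter at most $\epsilon$. A point lies in at most $m$ components of $O_1,\dots,O_m$. Hence these sets do not cover $I$. An uncovered point has an $f_i$-orbit which never hits $y_i$ and eventually stays outside $B(y_i,c)$, for each $i$. It therefore belongs to $\bigcap_iE(f_i,y_i)$.

Thus the projection of $V\cap\bigcap_iE(f_i,y_i)$ along the cubes contains all but countably many points of an open subset of $\R^{n-m}$. The projection is Lipschitz, and the dimension bound follows.
\end{proof}

\begin{remark}
Both the number of maps and the ratio $\kappa/\sqrt2$ of the expansion rates grow with $r$, so our construction gives no $C^\infty$ example. Nor does it produce volume preserving or Anosov maps. By Main Theorem \ref{main2}, an example with $\dim E^u=2$ needs at least three maps. We have not determined the least possible number, or whether $E(f_1,y)\cap E(f_2,y)$ can have less than full dimension.
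\end{remark}

\end{document}
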